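\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Slow relaxation in a pure phase]{A Short Proof of Slow Relaxation for the Kinetic Ising Model in a Pure Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Glauber dynamics for the Ising model in the phase coexistence region. Bodineau and Martinelli proved three lower bounds for it, all up to logarithmic factors. In a domain of size $N$ with plus boundary conditions, the logarithmic Sobolev constant is at least $N^2$ for $d\ge2$, and the inverse spectral gap is at least $N$ for $d=2$. In the planar plus phase, two coupled copies with independent initial data disagree at the origin at time $t$ with probability at least $\exp(-\sqrt t)$. We derive all three from one estimate, without the Wulff construction. Reversing the spins in a cube creates entropy of surface order only, and this is too little to restore the majority signs of small blocks before time $N^2$. The equilibrium estimate that we need is proved directly, from the definition of the slab threshold when $d\ge3$ and from duality and subcritical exponential decay when $d=2$. The argument also gives the stretched exponential lower bound for the spin auto-correlation itself.
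\end{abstract}

\maketitle

\section{Introduction}

Below the critical temperature, the kinetic Ising model relaxes slowly even when the boundary conditions select one phase. The reason is that a large droplet of the other phase can disappear only through the motion of its boundary. This motion should be governed by curvature, so that a droplet of size $N$ should live for a time of order $N^2$. On this basis Huse and Fisher \cite{HF} predicted that the spin auto-correlation in the planar plus phase decays like $\exp(-c\sqrt t)$.

At zero temperature in the plane, motion by curvature was established by Lacoin, Simenhaus and Toninelli \cite{LST}. At positive temperature the known upper bounds are weaker. For a square with plus boundary conditions, Lubetzky, Martinelli, Sly and Toninelli \cite{LMST} proved quasi-polynomial mixing. Ganguly and Gheissari \cite{GG} have recently obtained polynomial mixing, together with a stretched exponential upper bound on the auto-correlation.

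This paper is about the lower bounds, which are due to Bodineau and Martinelli \cite{BM}. Their proof is the only one we know of. Following a suggestion of H.T.~Yau, they use an exponential test function $f$, tuned so that the weight $f^2$ produces a macroscopic droplet while the weight $f$ does not. To check this they use Pisztora's coarse graining \cite{P} and the $\mathbb L^1$ theory of phase coexistence \cite{BIV}: exponential tightness, sharp upper and lower large deviation bounds, compactness of sets of bounded perimeter, and the Wulff isoperimetric inequality. Their infinite volume result requires a further argument.

We create the droplet by reversing all the spins in a cube, and then let the dynamics act. The resulting density is bounded by $\exp(CN^{d-1})$ at all times. This one fact bounds by $CN^{d-1}$ both the total entropy dissipation and the mean number of small blocks whose majority can be changed by a single flip. By the Cauchy--Schwarz inequality, the mean number of blocks with a plus majority changes by at most $\sqrt t\,N^{d-1}$ in time $t$, up to logarithms. There are about $N^d$ blocks, so the droplet survives until a time of about $N^2$. Each of the three theorems then follows in a few lines. Surface tension never appears, and no coarse graining theorem is quoted. In infinite volume we also bound the auto-correlation itself from below, a point left open in \cite{BM}.

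Several ingredients are borrowed. From \cite{BM} we keep the idea of an observable built on blocks of polylogarithmic size, whose gradient lives on the blocks that are in neither phase. Section~\ref{sec:eq} is a crude version of the arguments of \cite{P}, and its slab exploration is classical in percolation (see \cite[Chapter 7]{G1}). The use of entropy dissipation for spin systems goes back to Holley \cite{Ho}. Bounding a displacement by the dissipated entropy is the mechanism of the Otto--Villani theorem \cite{OV} and of the speed limit of Shiraishi, Funo and Saito \cite{SFS}; Lemma~\ref{lem:speed} is an inequality of that type. Finally, the idea of bounding the auto-correlation by the cost of a long-lived droplet comes from \cite{HF}. It was implemented for the dilute Ising model by Wouts \cite{W}.

\section{The model and the main results}

We first fix the notation and list the standard facts that will be used.

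\subsection{The Ising model}

Let $d\ge2$ and $Q_N=\{-N,\dots,N\}^d$. Distances are measured in the sup norm. For a finite set $\Lambda\subset\bbZ^d$, the measure $\mu^+_\Lambda$ is carried by the configurations $\sigma\in\{\pm1\}^{\bbZ^d}$ equal to $+1$ outside $\Lambda$, and
\[
\mu_\Lambda^+(\sigma)\propto\exp\Big(\beta\sum_{\{x,y\}}\sigma_x\sigma_y\Big),
\]
where the sum is over the nearest neighbor edges meeting $\Lambda$. As $\Lambda\uparrow\bbZ^d$ these measures decrease stochastically to the plus phase $\mu^+=\mu^+_{\bbZ^d}$. It is translation invariant and ergodic, and $m^*=\mu^+(\sigma_0)>0$ for $\beta>\beta_c$ (see \cite{FV}).

We use the random cluster (FK) representation with $q=2$ and $p=1-e^{-2\beta}$ (see \cite{G2}). For finite $\Lambda$, let $\omega$ have the wired FK law on the edges meeting $\Lambda$. Give spin $+1$ to the open clusters that meet $\Lambda^c$, and independent fair signs to the others. The spins then have law $\mu^+_\Lambda$, and we write $\bbP$ for the joint law. The edges of a box $R\subset\Lambda$ are those with both endpoints in $R$. Given all other edges, their law lies stochastically between the free and wired measures $\phi^0_R$ and $\phi^1_R$. These measures satisfy the FKG inequality.

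For $d\ge3$, the slab threshold $\hat\beta_c$ of \cite{P} is by definition the value above which there are an odd integer $w$ and $\delta>0$ such that, for all odd $K$,
\begin{equation}\label{slab}
\phi^0_S(x\leftrightarrow y)\ge\delta
\qquad\text{for all } x,y\in S=\{1,\dots,w\}^{d-2}\times\{1,\dots,K\}^2 .
\end{equation}
It is now known that $\hat\beta_c=\beta_c$ \cite{Bo,Se}, but we do not use this.

For $d=2$ put $\hat\beta_c=\beta_c$. If $\beta>\beta_c$, the dual of $\omega$ is an FK configuration at an inverse temperature $\beta^*<\beta_c$. By sharpness of the phase transition \cite[Theorem 1.2]{DRT}, there is $c>0$ such that
\begin{equation}\label{sharp}
\phi^1_{Q_\ell,\beta^*}(0\leftrightarrow\partial Q_\ell)\le e^{-c\ell}
\qquad\text{for all }\ell\ge1 .
\end{equation}

\subsection{The Glauber dynamics}

Let $\Lambda$ be finite or equal to $\bbZ^d$, and write $\mu=\mu^+_\Lambda$. Denote by $\sigma^x$ the configuration $\sigma$ flipped at $x$, and set $\nabla_xf(\sigma)=f(\sigma^x)-f(\sigma)$ and $|\nabla f|^2=\sum_{x\in\Lambda}(\nabla_xf)^2$. The generator and the Dirichlet form are
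\[
\cL f=\sum_{x\in\Lambda}c_x\nabla_xf,
\qquad
\cE(f,g)=\frac12\sum_{x\in\Lambda}\mu(c_x\,\nabla_xf\,\nabla_xg)=-\mu(g\,\cL f).
\]
The rates $c_x(\sigma)$ have finite range, lie in $[k^{-1},k]$ for a fixed $k$, and satisfy detailed balance with respect to $\mu$. On $\bbZ^d$ they are, as usual, translation invariant. The semigroup $P_t$ is symmetric in $L^2(\mu)$.

For finite $\Lambda$, the inverse spectral gap $S_\Lambda$ and the logarithmic Sobolev constant $L_\Lambda$ are the smallest numbers such that
\[
\Var_\mu(g)\le S_\Lambda\,\cE(g,g),
\qquad
\mu(g^2\log g^2)\le L_\Lambda\,\cE(g,g)
\]
whenever $\mu(g^2)=1$. The letters $c,C$ denote positive constants which depend only on $d,\beta,k$ and may change from line to line.

\subsection{Main results}

\begin{thm}\label{thm:gap}
Let $d=2$ and $\beta>\beta_c$. For all large $N$ and every finite $\Lambda\supset Q_N$,
\[
S_\Lambda\ge \frac{c\,N}{(\log N)^{18}} .
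\]
\end{thm}

\begin{thm}\label{thm:ls}
Let $d\ge2$ and $\beta>\hat\beta_c$. For all large $N$ and every finite $\Lambda\supset Q_N$,
\[
L_\Lambda\ge \frac{c\,N^2}{(\log N)^{9d+1}} .
\]
\end{thm}

\begin{rem}
The domain used in \cite{BM} is the Wulff shape of volume $N^d$, which contains $Q_{\lfloor aN\rfloor}$ for a fixed $a>0$. Hence Theorems 2.1 and 2.2 of \cite{BM} follow, with any logarithmic exponent $\kappa>18$ and $\kappa>9d+1$ respectively.
\end{rem}

For the third result, let $\hat\bbP$ be any coupling of two copies $\sigma^\eta(t)$ and $\tilde\sigma^\xi(t)$ of the dynamics on $\bbZ^2$, started from $\eta$ and $\xi$.

\begin{thm}\label{thm:auto}
Let $d=2$ and $\beta>\beta_c$. For every coupling and every $t>0$,
\begin{align*}
2\iint d\mu^+(\eta)\,d\mu^+(\xi)\;
\hat\bbP\big(\sigma_0^\eta(t)\ne\tilde\sigma_0^\xi(t)\big)
&\ge\Var_{\mu^+}(P_t\sigma_0)\\
&\ge c\exp\big(-C\sqrt t\,(\log(2+t))^9\big).
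\end{align*}
\end{thm}

\begin{rem}
The bound on the disagreement probability is Theorem 2.3 of \cite{BM}. The proof there uses translation invariance of the coupled process, whereas we need it only for the rates. The middle term is the equilibrium auto-correlation of $\sigma_0$ at time $2t$. So the theorem also gives the lower bound predicted in \cite{HF}, up to the logarithm.
\end{rem}

From now on $\beta>\hat\beta_c$ is fixed.

\section{Equilibrium estimates}\label{sec:eq}

In this section we show that the majority in a block is rarely decided by a single spin.

\subsection{One block}

Let $\ell$ be odd and $K=\ell^3$. Let $B$ be a cube with $K^d$ sites, and $B'$ the concentric cube with $(3K)^d$ sites. A \emph{$B$-cluster} is a connected component of the graph formed by the sites and the open edges of $B$. We call $B$ \emph{good} if one $B$-cluster has at least $K^d/\ell$ sites and all the others have diameter less than $\ell$. Otherwise $B$ is \emph{bad}.

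\begin{lem}\label{lem:good}
There is $c_0\in(0,1]$ such that, for all large odd $\ell$ and every finite $\Lambda\supset B'$,
\[
\bbP(B\text{ is bad}\mid\text{the edges not in }B')\le e^{-c_0\ell}.
\]
\end{lem}

\begin{proof}
All probabilities below are conditional on the edges not in $B'$. Since $K=\ell^3$, a bound $CK^{2d}e^{-c\ell}$ is enough. An \emph{$i$-layer of width $h$} is a union of $h$ consecutive sections $\{x\in B:x_i=a\}$. A $B$-cluster \emph{traverses} the layer if it contains an open path within the layer from the first section to the last. Every $B$-cluster of diameter at least $\ell$ traverses some layer of width $\ell$.

\smallskip\noindent\emph{The case $d=2$.}
If a layer of width $\ell$ has no open lengthwise crossing, then a dual site adjacent to $B$ is joined to distance $\ell$ by a dual open path. By \eqref{sharp} and comparison with the wired dual measure, the probability that this happens for some layer is at most $(K+1)^2e^{-c\ell}$. Suppose that it does not happen. Every horizontal crossing meets every vertical one, so they all lie in one $B$-cluster. This cluster contains $K/\ell$ disjoint crossings, hence at least $K^2/\ell$ sites. It also meets every path that traverses a layer of width $\ell$. Thus $B$ is good.

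\smallskip\noindent\emph{The case $d\ge3$.}
Let $R$ be a layer of width $w$. Two sites of $R$ that differ in only one coordinate lie in a common copy of the slab $S$ inside $R$. Changing one coordinate at a time, we obtain from \eqref{slab} and the FKG inequality that, for all $x,y,z\in R$,
\begin{equation}\label{three}
\bbP(x\leftrightarrow y\leftrightarrow z\text{ in }R\mid\text{the edges not in }R)\ge\rho:=\delta^{2d}.
\end{equation}
In a layer of width $\ell$, let $R_1,\dots,R_m$ be the first $m=\lfloor\ell/w\rfloor$ consecutive disjoint layers of width $w$. We claim that the following hold except with probability $CK^{2d}(1-\rho)^{m-1}$.
\begin{enumerate}[(a)]
\item For each $i$, every segment of $\ell$ consecutive sites of $B$ in direction $i$ meets a $B$-cluster that touches all the faces of $B$ parallel to that direction.
\item No layer of width $\ell$ is traversed by two distinct $B$-clusters.
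\end{enumerate}

For (a), consider the $i$-layer spanned by the segment. It suffices that, in one of the $R_j$, a site of the segment be connected to two opposite corners of $R_j$. By \eqref{three} this fails with probability at most $(1-\rho)^m$.

For (b), fix a layer and two sites $u,v$ in its first section. Let $E_j$ be the event that $u$ and $v$ are both connected to $R_j$, but not to each other, when we use only the edges of the layer with an endpoint in $R_1\cup\dots\cup R_{j-1}$. These events decrease with $j$, and $E_j$ does not depend on the edges of $R_j$. On $E_j$, choose sites of $R_j$ reached in this way from $u$ and from $v$. If they are connected in $R_j$, then $E_{j+1}$ fails. Hence $\bbP(E_m)\le(1-\rho)^{m-1}$ by \eqref{three}. If two distinct $B$-clusters traverse the layer starting from $u$ and $v$, then $E_m$ occurs. A union bound over segments, layers and pairs $u,v$ proves the claim.

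Now assume (a) and (b), and take two $B$-clusters of diameter at least $\ell$. They traverse layers of width $\ell$ in some directions $i_1$ and $i_2$. As $d\ge3$, there is a direction $i\notin\{i_1,i_2\}$. A cluster given by (a) for this $i$ traverses both layers, so by (b) the three clusters coincide. Thus there is exactly one $B$-cluster of diameter at least $\ell$. By (a) it meets each of $K^d/\ell$ disjoint segments, and so $B$ is good.
\end{proof}

\subsection{The number of pivotal blocks}

Given a large $N$, let $\ell$ be the smallest odd integer with $e^{-c_0\ell}\le N^{-d}$. The \emph{blocks} are the cubes $B$ of side $K=\ell^3$ that are centered on $3K\bbZ^d$ and satisfy $B'\subset Q_N$. The corresponding cubes $B'$ are disjoint. If $n$ is the number of blocks, then
\begin{equation}\label{scales}
K\le C(\log N)^3,\qquad \Big(\frac N{3K}\Big)^d\le n\le N^d .
\end{equation}
The magnetization $M_B=\sum_{x\in B}\sigma_x$ is odd. A single flip can change its sign only if $|M_B|=1$, in which case we call $B$ \emph{pivotal}. Let $Z$ be the number of pivotal blocks.

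\begin{pro}\label{pro:piv}
For all large $N$ and every $\Lambda\supset Q_N$, finite or equal to $\bbZ^d$,
\[
\mu^+_\Lambda(e^Z)\le e^4 .
\]
\end{pro}

\begin{proof}
Since $Z$ is a local function, we may assume that $\Lambda$ is finite. Condition on $\omega$ and let $B$ be a good block. Its large cluster contributes at least $\ell^{3d-1}$ to $M_B$ in absolute value. The other $B$-clusters that touch a face of $B$ cover at most $2d\ell K^{d-1}=2d\ell^{3d-2}$ sites. Let $X_B$ be the contribution of the remaining $B$-clusters $\Gamma$. If $B$ is pivotal and $\ell$ is large, then $|X_B|\ge\ell^{3d-1}/2$.

Each $\Gamma$ is an entire cluster of $\omega$ contained in $B$. These clusters therefore carry fair signs which are independent, also across blocks. As $|\Gamma|\le\ell^d$, we have $\sum_\Gamma|\Gamma|^2\le\ell^dK^d=\ell^{4d}$. Hoeffding's inequality gives
\[
\bbP\big(|X_B|\ge\ell^{3d-1}/2\;\big|\;\omega\big)\le2\exp(-\ell^{2d-2}/8)\le e^{-\ell}\le 1/n .
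\]
Hence $\bbE(e^Z\mid\omega)\le e^Y(1+2/n)^n$, where $Y$ is the number of bad blocks. By Lemma~\ref{lem:good}, a block is bad with probability at most $1/n$ given the edges of all the other blocks. Applying this to one block at a time gives $\bbE(e^Y)\le(1+2/n)^n$. Altogether $\bbE(e^Z)\le(1+2/n)^{2n}\le e^4$.
\end{proof}

\section{The test function}

Throughout this section $\Lambda\supset Q_N$ is finite or equal to $\bbZ^d$, and $\mu=\mu_\Lambda^+$. Sample a configuration from $\mu$ and reverse every spin in $Q_N$. Only the energy of the edges leaving $Q_N$ changes, so the new configuration has law $f_0\mu$, where
\[
f_0(\sigma)=\exp\Big(-2\beta\sum_{x\in Q_N,\ y\notin Q_N,\ x\sim y}\sigma_x\sigma_y\Big).
\]
At time $t$ the density is $f_t=P_tf_0$. Since $P_t$ is a Markov operator,
\begin{equation}\label{sup}
e^{-A}\le f_t\le e^{A},\qquad\text{where } A=4d\beta(2N+1)^{d-1}.
\end{equation}
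Our test function is $\sqrt{f_t}$. We write
\[
H(t)=\mu(f_t\log f_t),\qquad D(t)=\cE\big(\sqrt{f_t},\sqrt{f_t}\big).
\]

The computations below are also valid on $\bbZ^d$. Indeed $f_0$ is local, so by \cite[Theorem I.3.9]{Li} we have $\sum_x\|\nabla_xf_t\|_\infty<\infty$ and $\partial_tf_t=\cL f_t$ in the uniform norm. For bounded $g$, the identity $\mu(g\,\cL f_t)=-\cE(f_t,g)$ then follows term by term from detailed balance.

\subsection{The entropy and the Dirichlet form}

By \eqref{sup} we have $0\le H(t)\le A$. The inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ gives
\begin{equation}\label{diss}
H'(t)=-\cE(f_t,\log f_t)\le-4D(t),
\qquad\text{hence}\qquad
\int_0^\infty D(t)\,dt\le \frac A4 .
\end{equation}
This limits the speed at which any expectation can change.

\begin{lem}\label{lem:speed}
For every local function $F$ and every $t\ge0$,
\[
\big(\mu(f_tF)-\mu(f_0F)\big)^2\le\frac{kA}2\int_0^t\mu\big(f_s|\nabla F|^2\big)\,ds .
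\]
\end{lem}

\begin{proof}
We have $\frac{d}{ds}\mu(f_sF)=-\cE(f_s,F)$. Put $f_s^x(\sigma)=f_s(\sigma^x)$, so that $\nabla_xf_s=(\sqrt{f_s}+\sqrt{f^x_s})\,\nabla_x\sqrt{f_s}$. By the Cauchy--Schwarz inequality and then detailed balance,
\[
\cE(f_s,F)^2\le D(s)\sum_x\mu\big(c_x(f_s+f_s^x)(\nabla_xF)^2\big)
\le2k\,D(s)\,\mu\big(f_s|\nabla F|^2\big).
\]
Take square roots and integrate over $[0,t]$. The Cauchy--Schwarz inequality in $s$ and \eqref{diss} give the result.
\end{proof}

\subsection{The lifetime of the droplet}

We apply the lemma to the fraction of blocks with a plus majority,
\[
F=\frac1n\sum_B1_{\{M_B>0\}} .
\]

\begin{pro}\label{pro:life}
There is $c_1>0$ such that, for all large $N$ and all $t\le T:=c_1N^2/(\log N)^{9d}$,
\[
\mu(f_tF)\le \frac{m^*}4\qquad\text{and}\qquad\mu(|f_t-1|)\ge1 .
\]
\end{pro}

\begin{proof}
As $F$ is increasing, $\mu(F)\ge\mu^+(F)=\mu^+(M_B>0)$. By the ergodic theorem this is at least $1-m^*/8$ for large $N$. Reversing the spins of $Q_N$ turns $F$ into $1-F$, and so $\mu(f_0F)\le m^*/8$.

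Only a flip in a pivotal block can change $F$, so $|\nabla F|^2\le K^dZ/n^2$. By Jensen's inequality, \eqref{sup} and Proposition~\ref{pro:piv},
\[
\mu(f_sZ)\le\log\mu(f_se^Z)\le A+4 .
\]
Lemma~\ref{lem:speed} and \eqref{scales} now give
\[
\big(\mu(f_tF)-\mu(f_0F)\big)^2\le\frac{kA(A+4)K^d}{2n^2}\,t\le C\,\frac{(\log N)^{9d}}{N^2}\,t .
\]
If $c_1$ is small, this is at most $(m^*/8)^2$ for $t\le T$, which proves the first bound. The second follows because $|2F-1|\le1$:
\[
\mu(|f_t-1|)\ge2\big(\mu(F)-\mu(f_tF)\big)\ge2-\tfrac34m^*\ge1 . \qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:gap} and \ref{thm:ls}}

Here $\Lambda\supset Q_N$ is finite and $N$ is large.

\subsection{Proof of Theorem \ref{thm:gap}}

For $t\le T$, Proposition~\ref{pro:life} and the Cauchy--Schwarz inequality give
\[
1\le\mu(|f_t-1|)^2\le\mu\big((\sqrt{f_t}-1)^2\big)\,\mu\big((\sqrt{f_t}+1)^2\big)
=4\Var_\mu\big(\sqrt{f_t}\big)\le4S_\Lambda D(t).
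\]
Integrating over $[0,T]$ and using \eqref{diss}, we find $S_\Lambda\ge T/A$. For $d=2$ this is at least $cN/(\log N)^{18}$. \qed

\subsection{Proof of Theorem \ref{thm:ls}}

The logarithmic Sobolev inequality for $\sqrt{f_t}$ reads $H(t)\le L_\Lambda D(t)$. Together with \eqref{diss} it gives $H(T)\le Ae^{-4T/L_\Lambda}$. On the other hand, by Pinsker's inequality and Proposition~\ref{pro:life}, $H(T)\ge\frac12\mu(|f_T-1|)^2\ge\frac12$. Therefore
\[
L_\Lambda\ge\frac{4T}{\log(2A)}\ge\frac{c\,N^2}{(\log N)^{9d+1}} ,
\]
as claimed. \qed

\section{Slow relaxation in the planar plus phase}

We now take $\Lambda=\bbZ^2$ and $\mu=\mu^+$.

\begin{proof}[Proof of Theorem \ref{thm:auto}]
Let $g=P_t\sigma_0$. For any coupling,
\[
\big(g(\eta)-g(\xi)\big)^2\le4\,\hat\bbP\big(\sigma_0^\eta(t)\ne\tilde\sigma_0^\xi(t)\big).
\]
The integral of the left side against $\mu\otimes\mu$ is $2\Var_\mu(g)$, which proves the first inequality.

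For the second, take $N=\lceil C_1(1+\sqrt t\,(\log(2+t))^9)\rceil$. If $C_1$ is large enough, then for every $t>0$ Proposition~\ref{pro:life} applies to this $N$ and $t\le T$. The average spin over the blocks, $M=(nK^2)^{-1}\sum_BM_B$, satisfies $M\le F$. Hence, by the symmetry of $P_t$,
\[
\frac{m^*}2\le m^*-\mu(f_tM)=\mu\big(f_0\,(m^*-P_tM)\big)\le e^A\,\|P_tM-m^*\|_{L^2(\mu)} .
\]
The function $P_tM-m^*$ is an average of translates of $g-m^*$, so its norm is at most $\Var_\mu(g)^{1/2}$. We conclude that
\[
\Var_\mu(g)\ge\frac{(m^*)^2}{4}\,e^{-2A}=\frac{(m^*)^2}{4}\,e^{-16\beta(2N+1)} ,
\]
and the choice of $N$ gives the stated bound.
\end{proof}

\end{document}
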